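\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tf}{{\tilde f}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tz}{{\tilde z}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\tq}{{\tilde q}}
\newcommand{\tV}{{\tilde V}}
\newcommand{\tN}{{\tilde N}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\tZ}{{\tilde Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\vs}{{v^*}}

\begin{document}

\title[A short proof of uniqueness for the Landau equation]
{A short proof of uniqueness for bounded solutions of the homogeneous
Landau equation with a Coulomb potential}
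\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fournier's theorem that weak solutions in
$L^1([0,T],L^\infty)$ of the spatially homogeneous Landau equation with a
Coulomb potential are unique, and stable in the quadratic Wasserstein distance.
We mollify two solutions and couple a single Euler step. No stochastic
calculus is used and no auxiliary evolution equation has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

The velocity distribution $f_t$ of a spatially homogeneous plasma with Coulomb
interactions obeys the Landau equation
\begin{equation}\label{landau}
\partial_t f_t(v)=\frac12\,\mathrm{div}_v\int_{\rr^3}a(v-\vs)
\big[f_t(\vs)\nabla f_t(v)-f_t(v)\nabla f_t(\vs)\big]d\vs ,
\end{equation}
where $t\geq0$, $v\in\rr^3$ and $a(z)=|z|^{-3}(|z|^2I-z\otimes z)$.

Existence is known in several settings. Arsen'ev-Peskov \cite{ap} constructed
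bounded solutions for short times, Villani \cite{v} global weak solutions, and
Guillen-Silvestre \cite{gs} showed that smooth solutions do not blow up.

Uniqueness and stability in the class $L^1([0,T],L^\infty)$ are due to Fournier
\cite{f}, following work of Fournier-Gu\'erin \cite{fg} on soft potentials.
His proof has two parts. One is the construction of a coupling of two
solutions. It requires solving stochastic differential equations with
non-Lipschitz coefficients driven by a white noise, and then identifying their
laws through a uniqueness theorem for the linear equation, which rests on
martingale problems. The other is a logarithmic estimate on the coefficients,
obtained by splitting the integrals into many regions.

The closest later work is that of Caja-Lopez \cite{cl}, who extends the theorem
to a larger family of equations and gives the argument an analytic form. There,
the coupling is a curve of transport plans solving a degenerate parabolic
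equation in doubled variables, and its existence has to be proved. A second
approach in \cite{cl}, by symmetrization, comes from joint work with Delgadino,
Gualdani and Taskovic; it is presented there as formal and as not covering the
Coulomb case. Uniqueness results in other classes of solutions can be found in
Chern-Gualdani \cite{cg}, He-Ji-Luo \cite{hjl} and Tabary \cite{tab}.

The purpose of this paper is to prove Fournier's theorem without constructing
any coupling that evolves in time. We rely on two observations.
After convolution with a fixed mollifier, any weak solution agrees, at almost
every time, with one Euler step of size $h$ up to an error $o(h)$ in $L^1$. And
an optimal transport cost with a \emph{bounded} cost function is Lipschitz
continuous in $L^1$. To bound the time derivative of such a cost, it is thus
enough to couple two Euler steps and to apply Taylor's formula. We also replace
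the estimates on the coefficients by one pointwise inequality. Its cutoff is
deterministic, so that no H\"older or Jensen inequality is needed.

Several ingredients are borrowed. The coupling method goes back to Tanaka
\cite{t} (see also Fournier-Perthame \cite{fp}), and the probabilistic reading
of \eqref{landau} to Funaki \cite{fu} and Gu\'erin \cite{g}. Our Euler step is
an infinitesimal version of the coupling of \cite{fg,f}, and the final
logarithmic bound is that of \cite{f}. Optimizing a cutoff is in the spirit of
Yudovich \cite{y}. For continuity equations, the derivative of the Wasserstein
distance is computed by comparison with an Euler step in
Ambrosio-Gigli-Savar\'e \cite[Section 8.4]{ags}.
Alfonsi-Jourdain-Kohatsu-Higa \cite{ajk} estimate this derivative, by means of
Kantorovich potentials, for Euler schemes of elliptic diffusions with regular
coefficients. Mollifying a Fokker-Planck equation is a standard step in proofs
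of the superposition principle, see Figalli \cite{fi}. What we have not found
elsewhere is the combination of the two observations above.

\section{Main result}

We write $\cP$ for the probability measures on $\rr^3$ and $\cP_2$ for those
with a finite second moment. A measure is identified with its density when it
has one, and $\|g\|_\infty=\infty$ if $g\in\cP$ has no bounded density. A map
is $C^2_b$ if it is $C^2$ and bounded together with its first and second
derivatives. For such a map $\varphi$ on $\rr^3$, put
\begin{equation}\label{defL}
L\varphi(v,\vs)=\frac12\sum_{i,j}a_{ij}(v-\vs)\partial_{ij}\varphi(v)
+\sum_i b_i(v-\vs)\partial_i\varphi(v),\qquad b(z)=-\frac{2z}{|z|^3}.
\end{equation}

\begin{defi}\label{dfw}
A weak solution to \eqref{landau} on $[0,T]$ is a measurable family
$(f_t)_{t\in[0,T]}\subset\cP_2$ with bounded second moments, such that
$\int_0^T\|f_t\|_\infty dt<\infty$ and, for all real-valued $\varphi\in C^2_b$
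and all $t\in[0,T]$,
\begin{equation}\label{eqw}
\int\varphi\,df_t=\int\varphi\,df_0
+\int_0^t\!\!\iint L\varphi(v,\vs)f_s(dv)f_s(d\vs)\,ds .
\end{equation}
\end{defi}

This is the class $L^\infty([0,T],\cP_2)\cap L^1([0,T],L^\infty)$ of \cite{f}.
The last integral converges absolutely by \eqref{kint} below with $\delta=1$.

A coupling of $g,\tg\in\cP$ is a pair of random variables $V\sim g$,
$\tV\sim\tg$. The Wasserstein distance is given by
$\cW_2^2(g,\tg)=\inf\E[|V-\tV|^2]$, the infimum being over all couplings.

\begin{thm}[Fournier \cite{f}]\label{mr}
Fix $T>0$.

\noindent (i) Two weak solutions to \eqref{landau} on $[0,T]$ with the same
initial condition $f_0\in\cP_2$ coincide.

\noindent (ii) Let $(f_t)_{t\in[0,T]}$ and $(f^n_t)_{t\in[0,T]}$, $n\geq1$, be
weak solutions with $\sup_n\int_0^T\|f^n_t\|_\infty dt<\infty$. If
$\cW_2(f_0^n,f_0)\to0$, then $\sup_{t\in[0,T]}\cW_2(f^n_t,f_t)\to0$.
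\end{thm}

Apart from basic measure theory, we use two classical facts.
\begin{itemize}
\item[(a)] If $c:\rr^3\to\rr_+$ is continuous and $g,\tg\in\cP$, the infimum of
$\E[c(V-\tV)]$ over the couplings of $g,\tg$ is attained
\cite[Theorem 1.3]{vt}.
\item[(b)] If $F$ is a Bochner integrable map from $[0,T]$ to a Banach space,
then $t\mapsto\int_0^tF_sds$ is differentiable in norm at a.e. $t$, with
derivative $F_t$ \cite[Theorem II.2.9]{du}.
\end{itemize}

Section \ref{prel} contains three elementary lemmas. The stability estimate is
proved in Section \ref{ineq}, and Theorem \ref{mr} in Section \ref{concl}. The
letter $C$ denotes universal constants, and $C_\e$ constants that depend on
$\e$.

\section{Preliminaries}\label{prel}

For $z\neq0$, let $\sigma(z)$ be the matrix of the linear map
$\xi\mapsto|z|^{-3/2}\,z\times\xi$. Then $\sigma(z)\sigma(z)^t=a(z)$. Matrices
carry the Frobenius norm, for which $\xi\mapsto w\times\xi$ has norm
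$\sqrt2|w|$. For $\delta\in(0,1]$, we define
$$
k_\delta(z)=\begin{cases}
\delta^{-1}|z|^{-2}&\hbox{if }0<|z|\leq\delta,\\
|z|^{-3}&\hbox{if }\delta\leq|z|\leq1,\\
1&\hbox{if }|z|\geq1.
\end{cases}
$$
Observe that $|a|$, $|\sigma|^2$ and $|b|$ are all bounded by $2k_1$.
Integrating in polar coordinates over the unit ball, we find, for $g\in\cP$,
\begin{equation}\label{kint}
\sup_{v\in\rr^3}\int k_\delta(v-\vs)g(d\vs)
\leq1+4\pi\|g\|_\infty\big(1+\log(1/\delta)\big).
\end{equation}
The next lemma is the only regularity estimate we need on the coefficients.

\begin{lem}\label{coef}
Let $z,\tz\neq0$ and $\delta\in(0,1]$. If $\ell\geq\delta$ and
$\ell\geq\min(1,|z-\tz|)$, then
$$
|\sigma(z)-\sigma(\tz)|^2+\ell\,|b(z)-b(\tz)|
\leq64\,\ell^2\big(k_\delta(z)+k_\delta(\tz)\big).
$$
\end{lem}

\begin{proof}
We may suppose that $r:=|z|\leq|\tz|$. Put $m=\min(1,|z-\tz|/r)$. For
$p\in\{3/2,3\}$, consider
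$$
\frac{z}{|z|^p}-\frac{\tz}{|\tz|^p}
=r^{-p}\Big[(z-\tz)+\big(1-(r/|\tz|)^p\big)\tz\Big].
$$
The left side has norm at most $2r^{1-p}$. Since $1-s^p\leq p(1-s)$ on $[0,1]$,
the right side has norm at most $(1+p)r^{-p}|z-\tz|$. The norm is therefore at
most $4mr^{1-p}$, whence
$$
|\sigma(z)-\sigma(\tz)|^2+\ell\,|b(z)-b(\tz)|
\leq32\big(m^2r^{-1}+\ell mr^{-2}\big).
$$
Each of the two terms in the last bracket is at most $\ell^2k_\delta(z)$. To
see this, use $m\leq1$ and $r\leq\delta\leq\ell$ when $r\leq\delta$; use
$m\leq\ell/r$ when $\delta\leq r\leq1$; and use $m\leq\ell$ when $r\geq1$.
\end{proof}

We next expand one Euler step.

\begin{lem}\label{taylor}
Let $\chi$ be a $C^2_b$ map from $\rr^3$ to a Banach space. Let $(Y,S,B)$ be a
random element of $\rr^3\times\rr^{3\times3}\times\rr^3$ with
$\E[|S|^2+|B|]<\infty$, and let $\xi$ be uniform on $\{-1,1\}^3$ and
independent of $(Y,S,B)$. Then, in norm,
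$$
\lim_{h\downarrow0}\frac{\E[\chi(Y+\sqrt hS\xi+hB)-\chi(Y)]}h
=\E\Big[\frac12\sum_{i,j}(SS^t)_{ij}\partial_{ij}\chi(Y)
+\sum_iB_i\partial_i\chi(Y)\Big].
$$
\end{lem}

\begin{proof}
Since $\E[D\chi(Y)S\xi]=0$, Taylor's formula shows that the quotient equals
$$
\E\int_0^1\Big[(1-\theta)D^2\chi(Y+\theta\sqrt hS\xi)(S\xi,S\xi)
+D\chi(Y+\sqrt hS\xi+\theta hB)B\Big]d\theta .
$$
The integrand is bounded by a constant times $|S|^2+|B|$. We conclude by
dominated convergence, using that $\E[\xi\otimes\xi]=I$.
\end{proof}

Finally we regularize the Wasserstein distance. For $\e\in(0,1]$, let $\eta_\e$
be a smooth probability density supported in $\{|x|\leq\e\}$, and set
$$
c_\e(x)=\frac{|x|^2}{1+\e^2|x|^2},\qquad
\cT_\e(g,\tg)=\min\big\{\E[c_\e(X-\tX)]:X\sim g,\ \tX\sim\tg\big\}.
$$
The function $c_\e$ is $C^2_b$, takes values in $[0,\e^{-2}]$, and increases to
$|x|^2$ as $\e\downarrow0$. We have $c_\e(x)=\lambda(|x|^2)$, where
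$\lambda(s)=s/(1+\e^2s)$ is concave and $\lambda'(s)=(1+\e^2s)^{-2}$. Hence
\begin{equation}\label{cost}
D^2c_\e\leq2I,\qquad|\nabla c_\e|\leq2\sqrt{c_\e},\qquad
\min(1,|x|)\leq2\sqrt{c_\e(x)} .
\end{equation}

\begin{lem}\label{transp}
(i) For probability densities $p,\tp,q,\tq$ on $\rr^3$,
$$
|\cT_\e(p,\tp)-\cT_\e(q,\tq)|\leq
\e^{-2}\big(\|p-q\|_{L^1}+\|\tp-\tq\|_{L^1}\big).
$$
(ii) For $g,\tg\in\cP$,
$\lim_{\e\downarrow0}\cT_\e(g*\eta_\e,\tg*\eta_\e)=\cW_2^2(g,\tg)$ in
$[0,\infty]$.
\end{lem}

\begin{proof}
(i) Take an optimal coupling $(X,\tX)$ of $p,\tp$. Put $Y=X$ with probability
$\min(1,q(X)/p(X))$, and otherwise draw $Y$ with density proportional to
$(q-p)_+$. Then $Y\sim q$ and $\Pr(Y\neq X)\leq\|p-q\|_{L^1}$. Build
$\tY\sim\tq$ from $\tX$ in the same way. We have
$$
\E[c_\e(Y-\tY)]\leq\E[c_\e(X-\tX)]
+\e^{-2}\big(\Pr(Y\neq X)+\Pr(\tY\neq\tX)\big),
$$
and the claim follows by symmetry.

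(ii) Adding the same independent variable of law $\eta_\e$ to both members of a
coupling of $g,\tg$ shows that
$\cT_\e(g*\eta_\e,\tg*\eta_\e)\leq\cW_2^2(g,\tg)$. Conversely, take $\e_n\to0$
along which the lower limit is reached, and corresponding optimal couplings.
Their marginals converge weakly to $g$ and $\tg$. By tightness, a subsequence
converges in law to a coupling $(V,\tV)$ of $g,\tg$. For fixed
$\alpha\in(0,1]$, the function $c_\alpha$ is bounded and continuous, and
$c_{\e_n}\geq c_\alpha$ for $n$ large. So the lower limit is at least
$\E[c_\alpha(V-\tV)]$, which increases to $\E[|V-\tV|^2]\geq\cW_2^2(g,\tg)$ as
$\alpha\downarrow0$.
\end{proof}

\section{A stability inequality}\label{ineq}

Define an increasing homeomorphism $\omega$ of $[0,\infty)$ by $\omega(0)=0$,
$\omega(y)=1/(1-\log y)$ for $y\in(0,1]$ and $\omega(y)=y$ for $y\geq1$. It is
$C^1$ on $(0,\infty)$, where
\begin{equation}\label{om}
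(\log\omega)'(y)=\frac1{y\,(1+\log_+(1/y))}.
\end{equation}

\begin{thm}\label{stab}
Any two weak solutions $(f_t)_{t\in[0,T]}$ and $(\tf_t)_{t\in[0,T]}$ to
\eqref{landau} satisfy, for all $t\in[0,T]$,
$$
\omega\big(\cW_2^2(f_t,\tf_t)\big)\leq\omega\big(\cW_2^2(f_0,\tf_0)\big)
\exp\Big(C\int_0^t(1+\|f_s\|_\infty+\|\tf_s\|_\infty)\,ds\Big).
$$
\end{thm}

We fix the two solutions and $\e\in(0,1]$, we write $c=c_\e$ and
$\eta=\eta_\e$, and we set
$$
u_t=f_t*\eta,\qquad\tu_t=\tf_t*\eta,\qquad\rho(t)=\cT_\e(u_t,\tu_t).
$$

For each $t$, we lift an optimal coupling $(X,\tX)$ of $u_t,\tu_t$ to a
coupling of $f_t,\tf_t$. Given $(X,\tX)$, draw $V$ and $\tV$ independently,
with respective laws
$$
\frac{\eta(X-v)f_t(dv)}{u_t(X)}\qquad\hbox{and}\qquad
\frac{\eta(\tX-v)\tf_t(dv)}{\tu_t(\tX)}.
$$
The law of $(V,X)$ is then $f_t(dv)\eta(x-v)dx$. In other words, $V\sim f_t$,
and $N=X-V$ has law $\eta$ and is independent of $V$. Likewise $\tV\sim\tf_t$,
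and $\tN=\tX-\tV$ has law $\eta$ and is independent of $\tV$. Put $U=X-\tX$, so
that $\E[c(U)]=\rho(t)$. Finally, let $(V^*,\tV^*,U^*)$ be a copy of
$(V,\tV,U)$, independent of all the above variables, and let
$$
Z=V-V^*,\qquad\tZ=\tV-\tV^*.
$$
If $\|f_t\|_\infty+\|\tf_t\|_\infty<\infty$, then $Z$ and $\tZ$ are a.s.
nonzero.

\begin{prop}\label{deriv}
The function $\rho$ is absolutely continuous on $[0,T]$ and, for a.e. $t$,
$$
\rho'(t)\leq\E\Big[|\sigma(Z)-\sigma(\tZ)|^2
+2\sqrt{c(U)}\,|b(Z)-b(\tZ)|\Big].
$$
\end{prop}

We first show how this gives the theorem.

\begin{proof}[Proof of Theorem \ref{stab}]
Put $\gamma(t)=1+\|f_t\|_\infty+\|\tf_t\|_\infty$, and fix $t$ such that
$\gamma(t)<\infty$ and the inequality of Proposition \ref{deriv} holds. For a
number $\delta\in[\e,1]$, set
$$
\ell=2\sqrt{c(U)}+2\sqrt{c(U^*)}+4\delta .
$$
Since $|N|,|\tN|\leq\e$, we have $|Z-\tZ|\leq|U|+|U^*|+4\e$. Thus
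$\min(1,|Z-\tZ|)\leq\ell$ by \eqref{cost}, and Lemma \ref{coef} gives
$$
\rho'(t)\leq C\,\E\Big[\big(c(U)+c(U^*)+\delta^2\big)
\big(k_\delta(Z)+k_\delta(\tZ)\big)\Big].
$$
In the terms containing $c(U)$ or $\delta^2$, we integrate first in
$(V^*,\tV^*)$, which is independent of $(V,\tV,U)$. In those containing
$c(U^*)$, we integrate first in $(V,\tV)$. By \eqref{kint},
$$
\rho'(t)\leq C\gamma(t)\big(\rho(t)+\delta^2\big)\big(1+\log(1/\delta)\big).
$$
Now let $y(t)=\rho(t)+\e^2$ and choose $\delta=\min(1,\sqrt{y(t)})$, which lies
in $[\e,1]$. We get $y'\leq C\gamma\,y\,(1+\log_+(1/y))$ a.e. As $y\geq\e^2$,
the function $\log\omega(y)$ is absolutely continuous, and its derivative is at
most $C\gamma$ by \eqref{om}. Hence, for all $t\in[0,T]$,
$$
\omega\big(\rho(t)+\e^2\big)\leq\omega\big(\rho(0)+\e^2\big)
\exp\Big(C\int_0^t\gamma(s)ds\Big).
$$
The constant does not depend on $\e$. We let $\e\downarrow0$ and use Lemma
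\ref{transp}-(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{deriv}]
Here $\e$ is fixed, and the errors $o(h)$ may depend on $\e$ and $t$.

\smallskip
{\it Step 1.} We differentiate $u_t$ in $L^1(\rr^3)$. The map
$\chi:v\mapsto\eta(\cdot-v)$ is $C^2_b$ from $\rr^3$ to $L^1(\rr^3)$, and
$u_t=\int\chi\,df_t$. With $L\chi$ defined by \eqref{defL}, we have
$\|L\chi(v,\vs)\|_{L^1}\leq C_\e k_1(v-\vs)$. So by \eqref{kint},
$$
F_s:=\iint L\chi(v,\vs)f_s(dv)f_s(d\vs)\quad\hbox{satisfies}\quad
\|F_s\|_{L^1}\leq C_\e(1+\|f_s\|_\infty),
$$
and $F$ is Bochner integrable on $[0,T]$. Applying \eqref{eqw} to
$\varphi=\eta(x-\cdot)$ for each $x\in\rr^3$ gives $u_t=u_0+\int_0^tF_sds$. In
the same way, $\tu_t=\tu_0+\int_0^t\tilde F_sds$. Lemma \ref{transp}-(i) now
shows that $\rho$ is absolutely continuous. By fact (b), for a.e. $t\in(0,T)$,
the derivative $\rho'(t)$ exists, $\|f_t\|_\infty+\|\tf_t\|_\infty<\infty$, and
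\begin{equation}\label{exp}
u_{t+h}=u_t+hF_t+o(h),\qquad\tu_{t+h}=\tu_t+h\tilde F_t+o(h)
\qquad\hbox{in }L^1(\rr^3).
\end{equation}
We fix such a $t$.

\smallskip
{\it Step 2.} We compare $u_{t+h}$ with an Euler step. Let $\xi$ be uniform on
$\{-1,1\}^3$ and independent of everything else. For $h>0$, put
$$
X_h=X+\sqrt h\,\sigma(Z)\xi+h\,b(Z),\qquad
\tX_h=\tX+\sqrt h\,\sigma(\tZ)\xi+h\,b(\tZ).
$$
Recall that $X=V+N$, where $N$ has law $\eta$ and is independent of
$(V,V^*,\xi)$. The density of $X_h$ is therefore
$$
p_h=\E\big[\chi\big(V+\sqrt h\,\sigma(Z)\xi+h\,b(Z)\big)\big].
$$
By \eqref{kint}, $\E[|\sigma(Z)|^2+|b(Z)|]\leq4\E[k_1(Z)]<\infty$. Since
$\sigma\sigma^t=a$, Lemma \ref{taylor} yields
$$
p_h=u_t+h\,\E[L\chi(V,V^*)]+o(h)=u_t+hF_t+o(h)\qquad\hbox{in }L^1(\rr^3).
$$
Comparing with \eqref{exp}, we obtain $\|u_{t+h}-p_h\|_{L^1}=o(h)$. For the
same reasons, the density $\tp_h$ of $\tX_h$ satisfies
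$\|\tu_{t+h}-\tp_h\|_{L^1}=o(h)$.

\smallskip
{\it Step 3.} By Step 2 and Lemma \ref{transp}-(i), and because $(X_h,\tX_h)$
is a coupling of $p_h,\tp_h$,
$$
\rho(t+h)\leq\cT_\e(p_h,\tp_h)+o(h)\leq\E\big[c(U+\sqrt hS\xi+hB)\big]+o(h),
$$
where $S=\sigma(Z)-\sigma(\tZ)$ and $B=b(Z)-b(\tZ)$. Subtract
$\rho(t)=\E[c(U)]$, divide by $h$, and apply Lemma \ref{taylor} to the function
$c$. This gives
$$
\rho'(t)\leq\E\Big[\frac12\mathrm{Tr}\big(SS^tD^2c(U)\big)
+B\cdot\nabla c(U)\Big]\leq\E\Big[|S|^2+2\sqrt{c(U)}\,|B|\Big],
$$
the last inequality being a consequence of \eqref{cost}.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{mr}]
{\it Point (i).} If $f_0=\tf_0$, the right side in Theorem \ref{stab} vanishes.
So $\cW_2(f_t,\tf_t)=0$, that is $f_t=\tf_t$, for all $t\in[0,T]$.

\smallskip
{\it Point (ii).} The quantity
$K=\sup_n\int_0^T(1+\|f_s\|_\infty+\|f^n_s\|_\infty)ds$ is finite by
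assumption. Theorem \ref{stab} gives
$$
\sup_{t\in[0,T]}\cW_2^2(f^n_t,f_t)\leq
\omega^{-1}\Big(e^{CK}\,\omega\big(\cW_2^2(f^n_0,f_0)\big)\Big).
$$
The right side tends to $0$, since $\omega$ and $\omega^{-1}$ are continuous
and vanish at $0$.
\end{proof}

\begin{rk}
The second moments serve only to make $\cW_2$ finite, and Lemma
\ref{transp}-(ii) holds in all of $\cP$. The same proof thus gives point (i)
for $\cP$-valued solutions of \eqref{eqw} with
$\int_0^T\|f_t\|_\infty dt<\infty$, with no assumption on the energy.
\end{rk}

\end{document}
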